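\documentclass[10pt,aps,prd,reprint,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\providecommand{\ed}{\mathrm{d}}
\providecommand{\mF}{\mathbf{F}}
\providecommand{\mG}{\mathbf{G}}
\providecommand{\cK}{\mathcal{K}}
\providecommand{\cR}{\mathcal{R}}
\providecommand{\cD}{\mathcal{D}}
\providecommand{\Lie}{\mathcal{L}}
\providecommand{\sfh}{\mathsf{h}}
\providecommand{\sfL}{\mathsf{L}}
\providecommand{\sfK}{\mathsf{K}}
\providecommand{\sfG}{\mathsf{G}}
\providecommand{\sfB}{\mathsf{B}}
\providecommand{\sfW}{\mathsf{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Raychaudhuri equation in biaxial media and the rigidity of the null convergence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Raychaudhuri equation has been carried over from general relativity to dielectric media and to Finsler space-times, where it leads to focusing theorems if its curvature term is nonnegative.
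These theorems need a smooth, nondegenerate light cone, which a biaxial medium never has.
Here the curvature term is analyzed on the entire light cone of an arbitrary lossless biaxial medium, which may be inhomogeneous, time dependent, magnetoelectric, and moving in a curved space-time.
It has a double pole at the ray axes and a triple pole at the optic axes, with coefficients given by the squares of a shear and a twist.
Either pole makes the curvature unbounded below and produces conjugate points at arbitrarily short distances.
The equations for the absence of poles are then solved completely.
A biaxial medium can satisfy the null convergence condition locally if and only if its light cone is, in suitable coordinates, that of a homogeneous medium or of a member of an explicit family with three free functions of one variable.
For a crystal of uniform composition this requires a conformally flat space-time.
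\end{abstract}

\maketitle

\section{Introduction}

Transformation optics and analog gravity both rest on the resemblance between a refracting medium and a curved space-time, and it is natural to ask how much of the theory of gravitational focusing survives in a medium.
Thompson and Fathi \cite{TF} addressed this question by deriving a generalized Raychaudhuri equation for linear dielectrics in a curved background.
Their equation is written in terms of a direction-dependent optical metric (see also Ref.~\cite{Thompson}).
It contains the projector of a chosen observer and relies on an assumed form of the ray acceleration, and they found no term in it that could be read as the curvature of the medium.

Such a term is known in geometry.
A curvature is attached to every nondegenerate Hamiltonian system \cite{AG}, and it enters the Raychaudhuri equations for general light cones \cite{HS} and for Finsler space-times \cite{Minguzzi}.
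These equations have led to Finslerian singularity theorems \cite{Minguzzi,AJ}, to weighted versions \cite{LMO}, and recently to versions of low regularity \cite{EMOO}.
The theorems assume a nondegenerate metric on the light cone together with a convergence condition, that is, a sign for the curvature.

The first assumption fails in a generic lossless medium.
Its Fresnel surface is a Kummer quartic \cite{BFIH}, with conical points where the optical metric diverges \cite{SV} and curves along which it degenerates.
Ray studies in elastic media show sharp bending and folding of wave fronts near conical points \cite{RT,Vavrycuk}, and microlocal analysis distinguishes involutive from generic conical points \cite{MU,BD}.
To our knowledge it has not been determined how the Raychaudhuri curvature behaves in these directions, or whether the second assumption can be met at all.

The closest precedents for the answer found here are rigidity theorems for cone structures \cite{Hwang,FK,Krynski}.
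In particular, Kry\'nski \cite{Krynski} considers holomorphic structures in three dimensions whose cones are all modeled on one smooth curve of degree at least three, and proves that they are flat if the null geodesics extend across the inflection directions.
The cones of optics are four dimensional and singular, their shape varies from event to event, and only their real directions are available.
We shall see that nonflat solutions survive in this setting.

\section{Goal of this paper}

Suppose that a flash of light is emitted at an event.
In vacuum, however strong the gravitational field, the light travels some minimum distance before it can refocus, because the curvature term in the Raychaudhuri equation is bounded as the direction of emission varies.
The same is true in isotropic and uniaxial media, where each polarization follows a Lorentzian metric.
We wish to know for which biaxial media it remains true.

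We first write the Raychaudhuri equation in the form
\begin{equation}
 \dot\Theta=\kappa\Theta-\tfrac12\Theta^2-\tr\hat{\sfB}^2-\cR ,
\end{equation}
with no observer and no assumption on the acceleration.
Here $\Theta$ is the expansion measured with the background volume, $\hat{\sfB}$ is the shear of the beam, and $\kappa$ and $\cR$ are explicit functions of the event and the wave covector.
This step is a Hamiltonian version of the known Finslerian equation, and we include it because the explicit form is needed.

There are then two goals.
The first is to find all singularities of $\cR$ on the light cone of a biaxial medium, and to show that they correspond to actual refocusing of light.
The results are Eqs.~(\ref{Eq:PoleRay}), (\ref{Eq:PoleOptic}), and (\ref{Eq:ConjDist}).
The second is to find all biaxial media in which the singularities are absent.
These turn out to be exactly the media that can satisfy the convergence condition, and they are listed in Sec.~\ref{Sec:Main}.

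Section~\ref{Sec:GO} describes the light cone, and Sec.~\ref{Sec:Kin} the kinematics of a beam.
Section~\ref{Sec:Ray} derives the Raychaudhuri equation, its poles, and the classification, and Sec.~\ref{Sec:Concl} concludes.
The differential equations behind the classification are solved in the Appendix.

\section{Geometrical optics of biaxial media}\label{Sec:GO}

\subsection{Covariant constitutive relation}

Let $(M,g)$ be a connected region of space-time, filled with a smooth, nondispersive linear medium.
Maxwell's equations are $\ed\mF=0$ and $\ed\mG=0$, with $\mG=\cK\mF$; in the notation of Ref.~\cite{TF}, $\cK=\star\bm\chi$.
The medium is lossless if $\cK$ is self-adjoint for the wedge product of 2-forms.
We call it \emph{biaxial} if it is lossless and the six eigenvalues of $\cK$ are distinct and nonreal at every event.
An eigenvector with a real eigenvalue has zero energy density, so nonreality is automatic when the energy is positive.
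For an ordinary crystal, in any state of motion, the eigenvalues are $\pm i\sqrt{\varepsilon_i/\mu_i}$ and the definition is the usual one.

Such media have a normal form \cite{SWW}, which is obtained as follows.
The 2-forms split into three wedge-orthogonal invariant planes.
Since the eigenvalues are nonreal, each plane contains two wedge-null lines, and $\mF\wedge\cK\mF$ has opposite signs on them.
The lines of each sign span two complementary totally null 3-spaces.
These must be the spans of $\vartheta^0\wedge\vartheta^i$ and of $\vartheta^j\wedge\vartheta^k$ for some smooth local coframe $\vartheta^\mu$, where $(i,j,k)$ is always a cyclic triple.
After rescaling the coframe, and up to an irrelevant overall sign of $\cK$,
\begin{equation}\label{Eq:Normal}
 D_i=Y_iE_i+\alpha_iB_i,\qquad H_i=Y_iB_i-\alpha_iE_i,\qquad Y_i>0 ,
\end{equation}
with three distinct points $\alpha_i+iY_i$ in the upper half-plane.
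We denote the dual frame by $e_\mu$. It need not be orthonormal for $g$.

\subsection{The Fresnel cone}

Let $p_\mu=p(e_\mu)$ and $\omega=-p_0$, and put $\alpha_{ij}=\alpha_i-\alpha_j$.
The electric field of a plane wave is annihilated by the symmetric matrix with diagonal entries $\omega^2Y_i-Y_jp_k^2-Y_kp_j^2$ and $ij$ entries $Y_kp_ip_j-\omega\alpha_{ij}p_k$.
Its determinant is $\omega^2Y_1Y_2Y_3P$, where
\begin{gather}
 P=\omega^4+\sum_ip_i^4+2\sum_i C_i\,(p_j^2p_k^2-\omega^2p_i^2)+4\cD\,\omega p_1p_2p_3, \label{Eq:P}\\
 C_i=\frac{Y_j^2+Y_k^2+\alpha_{jk}^2}{2Y_jY_k},\qquad
 \cD=\frac{\sum_i\alpha_{jk}Y_i^2-\alpha_{12}\alpha_{23}\alpha_{31}}{2Y_1Y_2Y_3}.
\end{gather}
We have $C_i=\cosh d_i$, where $d_i>0$ are the sides of the hyperbolic triangle with vertices $\alpha_i+iY_i$.
Define
\begin{equation}
 \beta_i=\tfrac12(d_j+d_k-d_i)\ge0,\qquad \beta_0=-(\beta_1+\beta_2+\beta_3).
\end{equation}
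At most one $\beta_i$ vanishes.
This happens when the triangle is degenerate, and in particular when there is no magnetoelectric coupling in the rest frame.

The vectors $(1,\alpha_i,\alpha_i^2+Y_i^2)/Y_i$ have unit norm for the quadratic form $x_1x_3-x_2^2$, inner products $C_i$, and determinant $-2\cD$.
Their Gram determinant and the hyperbolic Heron formula give
\begin{equation}
 \cD^2=1-\sum_iC_i^2+2C_1C_2C_3=4\prod_\mu|\sinh\beta_\mu| .
\end{equation}
We may therefore choose real $n_\mu$ with $n_\mu^2=|\sinh\beta_\mu|$ and $2n_0n_1n_2n_3=-\cD$.
They are locally smooth, because three of them are nonzero and the product fixes the fourth.

Let $\sigma=(\sigma_0,\dots,\sigma_3)$ be signs with product $+1$.
Up to an overall sign there are four choices. Set
\begin{equation}\label{Eq:QV}
 Q(p)=-\cosh\beta_0\,p_0^2+\sum_i\cosh\beta_i\,p_i^2,\qquad
 V_\sigma=-\sigma_0n_0e_0+\sum_i\sigma_in_ie_i,\qquad
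 \nu_\sigma=\sum_\mu\sigma_\mu n_\mu\vartheta^\mu .
\end{equation}
The product of the four sums $\sum_\mu\sigma_\mu x_\mu$ is $\sum x_\mu^4-2\sum_{\mu<\nu}x_\mu^2x_\nu^2+8x_0x_1x_2x_3$.
Together with $C_i=\cosh(\beta_j+\beta_k)=\cosh(\beta_0+\beta_i)$, this gives
\begin{equation}\label{Eq:Factor}
 P=Q(p)^2-\prod_\sigma p(V_\sigma).
\end{equation}
Each plane $p(V_\sigma)=0$ thus touches the projective surface $P=0$ along the conic $Q=0$.
Furthermore, $\partial P/\partial p_\mu$ vanishes at $p=\nu_\sigma$, by the addition formula
\begin{equation}
 \sinh\beta_\mu+\sum_{\nu\ne\mu}\cosh(\beta_\mu+\beta_\nu)\sinh\beta_\nu=2\prod_{\nu\ne\mu}\sinh\beta_\nu ,
\end{equation}
which holds when $\sum\beta_\mu=0$.
We call the $\nu_\sigma$ the \emph{optic axes} and the $V_\sigma$ the \emph{ray axes}.
They are the directions of internal and external conical refraction.

The energy of the medium (\ref{Eq:Normal}) is positive, so for real $\vec p\neq0$ the four roots $\omega$ are real.
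They are nonzero by Eq.~(\ref{Eq:P}), and the symmetry $p\to-p$ then shows that two are positive.
These two form the fast and slow sheets of the light cone.
A double root occurs only at a singular point of the cone, since otherwise a small change of $\vec p$ would make it complex.
The fast sheet bounds a convex cone \cite{Garding}.

\subsection{Optic axes and ray axes}\label{Sec:Axes}

The equation $P=0$ says that the quadratic form $\mF\wedge\cK\mF$ is degenerate on the 2-forms $p\wedge\mathbf A$.
It therefore defines the singular surface of a quadratic line complex, which for six distinct eigenvalues is a Kummer surface.
We use the following classical properties of this complex surface \cite{Hudson,GH}.
\begin{enumerate}
\item[(K1)] Its singular points are sixteen ordinary nodes. Sixteen planes, the tropes, touch it along smooth conics, and two of these conics meet only at nodes.
\item[(K2)] On the surface, the Hessian determinant of $P$ vanishes exactly on the sixteen conics, each counted once.
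\item[(K3)] If $P=P_2+P_3+P_4$ is the expansion in homogeneous parts about a node, in affine coordinates, then $P_3^2-4P_2P_4=0$ is the union of six tropes, each tangent to the cone $P_2=0$.
\end{enumerate}

We need to know which of these features are real.
The polynomial $P$ is invariant under double transpositions of $(ip_0,p_1,p_2,p_3)$.
In these coordinates each $\nu_\sigma$ has one imaginary entry and at least two nonzero real ones, and a double transposition moves the imaginary entry.
This produces twelve further nodes, all distinct and nonreal.
The same argument applies to the tropes.
Hence the $\nu_\sigma$ are all the real nodes, and the planes $p(V_\sigma)=0$ are all the real tropes.
A real point of a nonreal conic also lies on the conjugate conic, and so is a node.

For positive arguments $\tanh$ is strictly subadditive and $\sinh$ is strictly superadditive. Therefore
\begin{equation}\label{Eq:Signs}
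 Q^{-1}(V_\sigma,V_\sigma)=\sum_\mu\tanh\beta_\mu>0,\qquad
 \nu_\sigma(V_{\sigma'})=\sum_\mu\sigma_\mu\sigma'_\mu\sinh\beta_\mu\neq0 .
\end{equation}
By the first relation, $Q$ is Lorentzian on the annihilator of $V_\sigma$, so each of the four conics is a real oval.
By the second, no real trope contains a real node.
It follows that, at a real node, $P_3\ne0$ on every real generator of $P_2=0$.
Indeed, by (K3) the tangent plane along a generator with $P_3=0$ would be a real trope through the node.

Two first-order quantities will control the curvature.
The \emph{twist} of an optic axis is $\nu_\sigma\wedge\ed\nu_\sigma$.
The \emph{shear} of a ray axis is the restriction of $\Lie_{V_\sigma}Q$ to the annihilator of $V_\sigma$, modulo multiples of $Q$.
Whether they vanish does not depend on the scaling of $\nu_\sigma$, $V_\sigma$, or $Q$.

\subsection{Ray Hamiltonians}\label{Sec:Ham}

Near an optic axis $\nu$ it is convenient to use polar coordinates.
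Choose coordinates $(t,y^1,y^2,z)$ with $\ed t=\vartheta^0$ and $\ed z=\pm\nu$ at a given event, and write
\begin{equation}\label{Eq:pcoords}
 p=p_z\,(-\Phi\,\ed t+\eta_a\ed y^a+\ed z).
\end{equation}
Let the node be at $(\Phi_0(x),\eta_0(x))$, and put
\begin{equation}\label{Eq:Polar}
 \eta=\eta_0+r\hat r,\qquad \Phi=\Phi_0+r\zeta,\qquad \hat r=(\cos\varphi,\sin\varphi),\qquad \hat\varphi=(-\sin\varphi,\cos\varphi).
\end{equation}
The Fresnel equation becomes $P_2(\zeta,\hat r)+rP_3(\zeta,\hat r)+r^2P_4(\zeta,\hat r)=0$.
The frequency is exactly a double root at the node, so $P_2$ is quadratic in $\zeta$.
Its discriminant is nonnegative because the frequencies are real, and is then positive because $P_2$ has rank three.
Choosing one root gives a smooth function $\zeta(x,r,\varphi)$, and the two signs of $r$ describe the two sheets.
We choose it so that $r>0$ is the slow sheet. At $r=0$,
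\begin{equation}\label{Eq:Nondeg}
 \zeta_r=-P_3/\partial_\zeta P_2\neq0,\qquad \zeta+\zeta_{\varphi\varphi}\ne0 ,
\end{equation}
the latter because $P_2=0$ is a nondegenerate quadric cone.
Replacing each node by the circle $r=0$ turns each sheet, taken modulo scale, into a compact surface with boundary.
We call it a \emph{resolved sheet}.

A ray Hamiltonian is a smooth function $H(x,p)$, defined near the smooth part of the cone and homogeneous of degree two, that vanishes on the cone and has nonzero ray vector $u^\mu=\partial H/\partial p_\mu$ there.
We call it \emph{admissible} if $u$ extends to a smooth, nowhere vanishing function on each resolved sheet.
The standard choice $H=\frac12[\omega_\pm(x,\vec p)^2-\omega^2]$, with $\omega_\pm$ the positive roots, is admissible.
Indeed $\vartheta^0(u)=\omega$, and the direction of $u$ is determined by $\Phi$ and $\Phi_\eta=(\zeta+r\zeta_r)\hat r+\zeta_\varphi\hat\varphi$, which are smooth.

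\section{Kinematics of light in media}\label{Sec:Kin}

This section and Sec.~\ref{Sec:Eq} apply to any Hamiltonian of degree two, whether or not the medium is biaxial.

\subsection{Deformation of a congruence}

The optical metric and its determinant relative to the background are
\begin{equation}
 \gamma^{\mu\nu}=\frac{\partial^2H}{\partial p_\mu\partial p_\nu},\qquad \Delta=\det(\gamma^{\mu\rho}g_{\rho\nu}).
\end{equation}
Homogeneity gives $\gamma^{\mu\nu}p_\nu=u^\mu$, and $p(u)=0$ on the cone.
A smooth point of the cone is called \emph{regular} if $\Delta\neq0$.
A dot denotes the background covariant derivative along a ray, with respect to the parameter $\tau$ of Hamilton's equations.
A vertical bar denotes the background covariant derivative with $p$ held parallel. Define
\begin{equation}\label{Eq:LKG}
 L^\mu{}_\nu=u^\mu{}_{|\nu},\qquad
 K_{\mu\nu}=H_{|\nu|\mu}+p_\alpha R^\alpha{}_{\nu\rho\mu}u^\rho,\qquad
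 G=(\dot\gamma-L\gamma-\gamma L^T)\gamma^{-1},\qquad
 \kappa=\frac{\dot\Delta}{2\Delta}.
\end{equation}
These are functions of $(x,p)$ alone.

A congruence is given by a solution of $H(x,\ed S)=0$.
With $W_{\mu\nu}=S_{;\mu\nu}$ we have $\nabla u=L+\gamma W$.
One derivative of the eikonal equation gives $H_{|\nu}+u^\rho W_{\nu\rho}=0$.
A second derivative and the Ricci identity give
\begin{equation}\label{Eq:Riccati}
 \dot W=-K-L^TW-WL-W\gamma W .
\end{equation}
The rate of deformation of the congruence, measured with the optical metric, is
\begin{equation}\label{Eq:B}
 B=-\tfrac12(\Lie_u\gamma)\gamma^{-1}=\gamma W-\tfrac12G .
\end{equation}
Its trace $\theta$ is related to the background expansion by
\begin{equation}\label{Eq:Theta}
 \Theta\equiv u^\mu{}_{;\mu}=\theta+\kappa .
\end{equation}
The expansion of Ref.~\cite{TF}, which uses an auxiliary pair $(\ell,v)$, is $\Theta+\dot p(v)/p(v)-\ell(\dot u)/\ell(u)$.
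The extra terms depend on the central ray and the observer, but not on the neighboring rays.

Since $\Lie_uu=0$ and $\Lie_u\ed S=0$, we have $Bu=0$ and $pB=0$.
So $B$ induces an operator $\sfB$ on the two-dimensional \emph{screen} $\ker p/\langle u\rangle$, with the same traces of powers.
We write $\hat{\sfB}$ for its traceless part.

\subsection{Jacobi fields on the screen}

Take coordinates with $f=u^t\ne0$ and $p_z\ne0$, and write the cone as $\Phi=\Phi(x,\eta)$ in the notation of Eq.~(\ref{Eq:pcoords}).
Then $H$ is $p_t+p_z\Phi(x,\eta)$ times a factor that equals $f$ on the cone.
The vectors $D_a=\partial_a-\eta_a\partial_z$ form a basis of the screen, and Hamilton's equations are
\begin{equation}\label{Eq:Rays}
 \dot t=f,\qquad \dot y=f\Phi_\eta,\qquad \dot z=f(\Phi-\eta\cdot\Phi_\eta),\qquad \dot\eta_a=-fD_a\Phi,\qquad \dot p_z=-fp_z\Phi_z ,
\end{equation}
where $D_a$ acts at fixed $\eta$.
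Compare neighboring rays at equal $t$ and equal phase, so that $\delta x=\xi^aD_a$, and put $\pi=p_z\,\delta\eta$.
Linearizing with $t$ as the parameter, and then multiplying by $f$, gives
\begin{gather}
 \dot\xi=\sfL\xi+\sfh\pi,\qquad \dot\pi=-\sfK\xi-\sfL^T\pi, \label{Eq:Jacobi}\\
 \sfh^{ab}=\frac f{p_z}\Phi_{\eta_a\eta_b},\qquad \sfL^a{}_b=fD_b\Phi_{\eta_a},\qquad \sfK_{ab}=fp_zD_aD_b\Phi. \label{Eq:Coeffs}
\end{gather}
This system is smooth at all smooth points of the cone, regular or not, and keeps its form under a change of screen basis along the ray.
Two points of a ray are \emph{conjugate} if a nonzero solution has $\xi=0$ at both.

The matrix $\sfh$ is the restriction of $\gamma$ to the covectors that annihilate $u$, modulo $p$.
Evaluating $\gamma$ in the basis $\ed t$, $\ed y^a-\Phi_{\eta_a}\ed t$, $p$ gives
\begin{equation}\label{Eq:Det}
 \Delta=(f/p_z)^2\,|\det g|\,\det\sfh .
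\end{equation}
The same calculation applies to the Hessian of $P$.
In a biaxial medium, (K2) therefore shows that $\det\sfh$ has simple zeros on the four real conics and no others.
The conics lie on the slow sheet, since $\det\sfh\geq0$ on the convex fast sheet.

For a congruence, $\pi=\sfW\xi$, where $-\sfW/p_z$ is the Hessian of the wave front $z=z(y)$.
By Eq.~(\ref{Eq:Jacobi}), $\sfW$ obeys Eq.~(\ref{Eq:Riccati}) with $(\sfh,\sfL,\sfK)$ in place of $(\gamma,L,K)$.
Moreover, the derivative of $\sfh^{-1}(\xi,\xi')$ for two connecting vectors is $2\sfh^{-1}(\sfB\xi,\xi')$, which gives
\begin{equation}\label{Eq:sG}
 \sfB=\sfh\sfW-\tfrac12\sfG,\qquad \sfG=(\dot{\sfh}-\sfL\sfh-\sfh\sfL^T)\sfh^{-1}.
\end{equation}

\section{The Raychaudhuri equation and its poles}\label{Sec:Ray}

\subsection{The curvature term}\label{Sec:Eq}

From Eq.~(\ref{Eq:Riccati}), the derivative of $\tr(\gamma W)$ is $\tr(G\gamma W)-\tr(\gamma W)^2-\tr(\gamma K)$.
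Completing the square with Eq.~(\ref{Eq:B}), we find at regular covectors
\begin{equation}\label{Eq:Ric}
 \dot\theta=-\tfrac12\theta^2-\tr\hat{\sfB}^2-\Ric,\qquad
 \Ric=\tr(\gamma K)+\frac12\frac{d}{d\tau}\tr G-\frac14\tr G^2 .
\end{equation}
In terms of the background expansion this reads
\begin{equation}\label{Eq:Raych}
 \dot\Theta=\kappa\Theta-\tfrac12\Theta^2-\tr\hat{\sfB}^2-\cR,\qquad \cR=\Ric-\dot\kappa+\tfrac12\kappa^2 .
\end{equation}
The same algebra applies on the screen, so $\Ric$ may also be computed from Eq.~(\ref{Eq:Ric}) with $(\sfh,\sfK,\sfG)$, in any screen basis.

The field $u$ is a null gradient for the metric $\gamma(x,\ed S(x))$.
Comparison with the ordinary Raychaudhuri equation shows that $\Ric$ is the Ricci tensor of this metric contracted twice with $u$, which is the Finsler Ricci scalar.
For an impedance matched medium it is the ordinary Ricci curvature of the optical metric.
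The weighted curvatures used in Refs.~\cite{LMO,EMOO}, taken with respect to the background volume, differ from $\cR$ only in that the coefficient of $\kappa^2$ is at most $\frac12$.
They are thus bounded above by $\cR$.

Where $\sfh$ is definite, $\tr\hat{\sfB}^2\ge0$.
The \emph{null convergence condition} $\Ric\ge0$ then implies that a congruence with $\theta<0$ cannot remain regular beyond a parameter distance $2/|\theta|$.
The condition $\cR\geq0$ plays the same role for $\Theta/|\Delta|^{1/2}$, in the parameter $\int|\Delta|^{1/2}d\tau$.

The normalization of $H$ matters here.
Under $H\to\varrho H$ with $\varrho(x)>0$ one has $u\to\varrho u$, $\hat{\sfB}\to\varrho\hat{\sfB}$, $\theta\to\varrho\theta-\dot\varrho$, and $\kappa\to\varrho\kappa+2\dot\varrho$.
For $\varrho=e^{2\Lambda t}$ with constant $\Lambda$,
\begin{equation}\label{Eq:Gauge}
 \Ric\to\varrho^2\left(\Ric+2\Lambda^2\dot t^2+2\Lambda\ddot t\right),\qquad
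 \cR\to\varrho^2\left(\cR+2\Lambda^2\dot t^2-2\Lambda\ddot t+2\Lambda\kappa\dot t\right).
\end{equation}
In a medium with Lorentzian cones, the convergence condition can therefore always be arranged locally by taking $\Lambda$ large.
In a biaxial medium there are two obstructions.

\subsection{Rays near a ray axis}\label{Sec:RayAxis}

Let $V$ be a ray axis, and write Eq.~(\ref{Eq:Factor}) as $P=Q^2-p(V)\,U$ with $U$ cubic.
The real conic $p(V)=Q=0$ contains no node, so $U\ne0$ on it, and $Q$ is a coordinate on the cone transverse to it.
On the conic, $\ed P=-U\,\ed[p(V)]$.
The ray flow there is thus a nonzero multiple of the Hamiltonian flow of $p(V)$, which is the lift of the flow of $V$ to covectors.
If $u=f_VV$, then
\begin{equation}\label{Eq:Qdot}
 \dot Q=f_V\,(\Lie_VQ)(p)\qquad\text{on the conic.}
\end{equation}
A quadratic form that vanishes on a real oval is a multiple of the form defining it.
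Hence $\dot Q$ vanishes on the whole conic if and only if the shear of $V$ vanishes.

Because $\det\sfh$ has a simple zero, $\sfh$ has rank one on the conic.
We can choose a smooth local screen basis in which $\sfh=\diag(\lambda,\pm1)$, where $\lambda$ is $Q$ times a smooth nonvanishing function.
Equation~(\ref{Eq:sG}) gives
\begin{equation}\label{Eq:Gconic}
 \sfG=\begin{pmatrix}\dot\lambda/\lambda-2\sfL_{11}&-\sfL_{12}\mp\lambda\sfL_{21}\\ \mp\sfL_{12}/\lambda-\sfL_{21}&-2\sfL_{22}\end{pmatrix}.
\end{equation}
Up to simple poles, $d(\tr\sfG)/d\tau=-\dot\lambda^2/\lambda^2$ and $\tr\sfG^2=\dot\lambda^2/\lambda^2$.
Also $\kappa-\dot\lambda/2\lambda$ is smooth, by Eq.~(\ref{Eq:Det}). Therefore
\begin{equation}\label{Eq:PoleRay}
 \Ric=-\frac34\frac{\dot Q^2}{Q^2}+O(Q^{-1}),\qquad \cR=-\frac18\frac{\dot Q^2}{Q^2}+O(Q^{-1}).
\end{equation}

\emph{Nonzero shear.}
In this case both curvatures are unbounded below on the cone at the given event.
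There are also conjugate points.
Take a ray that crosses the conic at $\tau=0$ with $\dot\lambda(0)\ne0$, and for small $\delta>0$ set
\begin{equation}
 \tau=\delta s,\qquad \xi=(\delta^{3/2}X_1,\ \delta X_2),\qquad \pi=(\delta^{-1/2}\Pi_1,\ \Pi_2).
\end{equation}
As $\delta\to0$, the coefficients of Eq.~(\ref{Eq:Jacobi}) converge uniformly for bounded $s$ to those of
\begin{equation}
 dX_1/ds=\dot\lambda(0)\,s\,\Pi_1,\qquad dX_2/ds=\pm\Pi_2,\qquad d\Pi/ds=0 .
\end{equation}
For solutions with $X(-1)=0$, the map $\Pi(-1)\mapsto X(s)$ has determinant $\pm\frac12\dot\lambda(0)(s^2-1)(s+1)$, which changes sign at $s=1$.
The sign change persists for small $\delta$.
Light emitted at $\tau=-\delta$ thus has a conjugate point at $\tau=\delta+o(\delta)$.

\emph{Vanishing shear.}
If the shear vanishes in a neighborhood, the family of conics is invariant under the ray flow, and $\dot\lambda/\lambda$ is smooth.
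All rays emitted from an event with covectors on the conic then follow the same integral curve of $V$.
Varying the covector along the conic gives a solution with $\xi\equiv0$ and $\pi\neq0$.
The first of Eqs.~(\ref{Eq:Jacobi}) forces $\pi_2\equiv0$, and the second then forces $\sfL_{12}=0$ on the conic.
So $\sfL_{12}/\lambda$ is smooth, and by Eq.~(\ref{Eq:Gconic}) so are $\sfG$, $\Ric$, and $\cR$.

Furthermore, $\tilde\xi=(\xi_1/\lambda,\xi_2)$ and $\pi$ obey a linear system with smooth coefficients.
A solution with $\xi(0)=0$ on a regular ray satisfies
\begin{equation}\label{Eq:NoConj1}
 \tilde\xi(\tau)=\tau\,[\diag(1,\pm1)+O(\tau)]\,\pi(0),
\end{equation}
uniformly up to the conic. This excludes short conjugate distances.

\subsection{Rays near an optic axis}\label{Sec:OpticAxis}

We use the coordinates (\ref{Eq:Polar}) and the screen basis $(\hat r,\hat\varphi)$.
Here $O(r^m)$ means $r^m$ times a smooth function on the resolved sheet.
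In this basis the Hessian $\Phi_{\eta\eta}$ has entries $2\zeta_r+r\zeta_{rr}$, $\zeta_{r\varphi}$, and $\zeta_r+(\zeta+\zeta_{\varphi\varphi})/r$. Hence
\begin{equation}\label{Eq:hnode}
 \sfh=\begin{pmatrix}a&b\\ b&c/r\end{pmatrix},\qquad
 \sfh^{-1}=\frac1{ac-rb^2}\begin{pmatrix}c&-rb\\ -rb&ra\end{pmatrix},
\end{equation}
with smooth $a,b,c$.
By Eq.~(\ref{Eq:Nondeg}), $ac\neq0$ at $r=0$, and $ac<0$ because $\det\sfh\geq0$ on the fast sheet $r<0$.

Normalize the optic axis as $\nu=-\Phi_0\ed t+\eta_{0a}\ed y^a+\ed z$.
By Eq.~(\ref{Eq:Rays}), the derivative of $(\eta-\eta_0)_a$ along a ray is $O(1)$, and at $r=0$ it equals
\begin{equation}
 -fD_a\Phi_0+\dot y^bD_a\eta_{0b}-u(\eta_{0a})=\ed\nu(D_a,u).
\end{equation}
It follows that
\begin{equation}\label{Eq:w}
 \dot r=O(1),\qquad \dot\varphi=\frac wr,\qquad w=O(1),\qquad w|_{r=0}=\ed\nu(\hat\varphi^aD_a,u).
\end{equation}
In particular, a dot raises the order of a pole by at most one.

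At $r=0$ the vectors $u$ sweep out a nondegenerate quadric cone in $\ker\nu$, and $\partial_\varphi(u/f)=(\zeta+\zeta_{\varphi\varphi})\hat\varphi^aD_a$.
So $w$ is the value of $\ed\nu$ on the tangent planes of this cone.
The bivectors of these planes span $\Lambda^2\ker\nu$.
Hence $w$ vanishes on the whole circle $r=0$ if and only if the twist vanishes.

A derivative in $x$ at fixed $\eta$ is the derivative at fixed $(r,\varphi)$ minus $(\partial_x\eta_0)\cdot\partial_\eta$.
In the coordinate basis, Eq.~(\ref{Eq:Coeffs}) therefore gives $\sfL=-p_z\sfh\,D\eta_0+O(1)$ and $\sfK=O(r^{-1})$.
Passing to the rotating basis adds $\dot\varphi$ to $\sfL_{12}$ and $-\dot\varphi$ to $\sfL_{21}$.
With Eqs.~(\ref{Eq:sG}) and (\ref{Eq:hnode}),
\begin{equation}\label{Eq:Lnode}
 \sfL=\begin{pmatrix}O(1)&\dfrac wr+O(1)\\[2mm] O(r^{-1})&O(r^{-1})\end{pmatrix},\qquad
 \sfG\sfh=\begin{pmatrix}O(r^{-1})&-\dfrac{cw}{r^2}+O(r^{-1})\\[2mm] -\dfrac{cw}{r^2}+O(r^{-1})&O(r^{-2})\end{pmatrix}.
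\end{equation}
Thus $\sfG_{12}=-w/r+O(1)$ and $\sfG_{21}=-cw/(ar^2)+O(r^{-1})$, while $\sfG_{11}$, $\sfG_{22}$, and $\kappa$ are $O(r^{-1})$.
Every term of $\Ric$ and $\cR$ is $O(r^{-2})$ except $-\frac12\sfG_{12}\sfG_{21}$, and we obtain
\begin{equation}\label{Eq:PoleOptic}
 \Ric=-\frac{c\,w^2}{2a\,r^3}+O(r^{-2}),\qquad \cR=\Ric+O(r^{-2}).
\end{equation}

\emph{Nonzero twist.}
In any direction $\varphi$ with $w\ne0$, both curvatures tend to $-\infty$ on the fast sheet and to $+\infty$ on the slow sheet.
To find conjugate points, start a ray in such a direction at $r=\delta>0$ and set
\begin{equation}
 \tau=\delta^{3/2}s,\qquad \xi=(X_1,\ \delta^{-1/2}X_2),\qquad \pi=(\delta^{-3/2}\Pi_1,\ \delta^{-1}\Pi_2).
\end{equation}
For bounded $s$, Eq.~(\ref{Eq:w}) shows that $r/\delta$ and $\varphi$ change only by amounts of order $\delta^{1/2}$.
By Eqs.~(\ref{Eq:hnode}) and (\ref{Eq:Lnode}), the Jacobi system converges uniformly to the constant-coefficient system
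\begin{equation}
 dX_1/ds=wX_2+a\Pi_1,\qquad dX_2/ds=c\Pi_2,\qquad d\Pi_1/ds=0,\qquad d\Pi_2/ds=-w\Pi_1 .
\end{equation}
Its solutions with $X(0)=0$ are
\begin{equation}
 X(s)=\begin{pmatrix}as-\frac16cw^2s^3&\frac12cws^2\\[1mm] -\frac12cws^2&cs\end{pmatrix}\Pi(0).
\end{equation}
The determinant is $acs^2+\frac1{12}c^2w^2s^4$, which changes sign because $ac<0$.
A slow ray emitted at small $r$ therefore has a conjugate point at
\begin{equation}\label{Eq:ConjDist}
 \tau\sim\left(\frac{12|a|\,r^3}{|c|\,w^2}\right)^{1/2}\sim\sqrt{\frac6{\Ric}},\qquad r\to0 .
\end{equation}

\emph{Vanishing twist.}
If the twist vanishes in a neighborhood, Frobenius' theorem lets us take $\nu=\ed z$ throughout, so that $\Phi_0=0$ and $\eta_0=0$.
Then $\Phi=r\zeta$, and
\begin{equation}
 \dot r=-fr\,\hat r^aD_a\zeta,\qquad \dot\varphi=-f\hat\varphi^aD_a\zeta .
\end{equation}
The ray flow is now smooth on the resolved sheet and tangent to its boundary.
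We have $\sfK=O(r)$ and $\sfL=O(1)$, with the cancellation
\begin{equation}
 \sfL_{12}=f\hat\varphi^aD_a(\zeta+r\zeta_r)+\dot\varphi=O(r).
\end{equation}
The $22$ entry of $\sfG\sfh$ is therefore $O(r^{-1})$ and the others are $O(1)$.
By Eq.~(\ref{Eq:hnode}), $\sfG$ and $\kappa$ are smooth, and so are $\Ric$ and $\cR$.

Furthermore, $\xi$ and $\tilde\pi=(\pi_1,\pi_2/r)$ obey a linear system with smooth coefficients.
A solution with $\xi(0)=0$ satisfies
\begin{equation}\label{Eq:NoConj2}
 \xi(\tau)=\tau\left[\begin{pmatrix}a&rb\\ b&c\end{pmatrix}+O(\tau)\right]\tilde\pi(0),
\end{equation}
uniformly down to $r=0$, where the matrix is invertible.
Short conjugate distances are again excluded.

\subsection{Media that satisfy the convergence condition}\label{Sec:Main}

It remains to find the media for which all four shears and all four twists vanish.
This is an overdetermined system for the frame $e_\mu$ and the functions $\beta_\mu$, and it is solved in the Appendix.
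Besides homogeneous media, its only solutions are the light cones of the following media, at rest in Minkowski coordinates $(t,x,y,z)$:
\begin{equation}\label{Eq:Family}
\begin{aligned}
 \varepsilon&=\diag\left(\frac{e^{f_2}}{\sinh(f_0-f_1)},\ \frac{e^{f_1}}{\sinh(f_2-f_0)},\ e^{f_0}\sinh(f_2-f_1)\right),\\
 \mu&=\diag\left(\frac{e^{-f_2}}{\sinh(f_0-f_1)},\ \frac{e^{-f_1}}{\sinh(f_2-f_0)},\ e^{-f_0}\sinh(f_2-f_1)\right).
\end{aligned}
\end{equation}
Here $f_1(x)<f_0(t)<f_2(y)$ are arbitrary smooth functions of one variable.
We can now state the main result, in which covectors are normalized with any auxiliary Riemannian metric.

\medskip
\noindent\textbf{Theorem.}
\textit{For a biaxial medium the following statements are equivalent.}
\begin{enumerate}
\item \textit{Near each event there is an admissible Hamiltonian with $\Ric\ge0$ at all regular covectors.}
\item \textit{At each event, $\Ric$ is bounded below on the regular unit covectors for some admissible Hamiltonian.}
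\item \textit{For every admissible Hamiltonian, $\Ric$ extends smoothly to both resolved sheets.}
\item \textit{Each event has a neighborhood and a number $\delta>0$ such that no ray starting in the neighborhood with a regular unit covector has a conjugate point at $0<|\tau|<\delta$.}
\item \textit{The four ray axes have no shear and the four optic axes have no twist.}
\item \textit{Near each event there are coordinates in which the light cone is that of a homogeneous medium or of a medium (\ref{Eq:Family}).}
\end{enumerate}
\textit{The equivalence also holds with $\cR$ in place of $\Ric$.}
\medskip

To prove this, note first that 1 implies 2.
If 5 fails at some event, then Secs.~\ref{Sec:RayAxis} and \ref{Sec:OpticAxis} show that both 2 and 4 fail there.

Now suppose that 5 holds.
By Sec.~\ref{Sec:Axes} and Eq.~(\ref{Eq:Det}), the four conics and four nodes are the only irregular directions.
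The two preceding subsections therefore give 3.
Near a regular covector, a solution with $\xi(0)=0$ satisfies $\xi=\tau[\sfh+O(\tau)]\pi(0)$.
Together with Eqs.~(\ref{Eq:NoConj1}) and (\ref{Eq:NoConj2}) and the compactness of the resolved sheets, this gives 4.

Statement 3 implies 2, and hence 5, so it also makes the ray flow and $\kappa$ smooth on the resolved sheets.
Choose $t$ with $\ed t=\vartheta^0$ at a given event.
Then $\dot t\neq0$ on both resolved sheets, because the frequency is a simple root at smooth points and $H$ is admissible.
By compactness, a large $\Lambda$ in Eq.~(\ref{Eq:Gauge}) makes both curvatures positive near the event, which is 1.
The equivalence of 5 and 6 is proved in the Appendix, and this completes the proof.

Two consequences may be noted.
First, the fast sheet contains no conic.
For fast light alone, which determines the causal structure, the curvature is therefore bounded below if and only if the optic axes have no twist.

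Second, consider a crystal of uniform composition, with constant principal values $\varepsilon_i$ and $\mu_i$ in a frame that is orthonormal for $g$.
Its velocity and orientation may vary arbitrarily.
The $\beta_\mu$ are constant, and the $e_\mu$ are constant multiples of the principal frame vectors.
If statement 5 holds, the Appendix shows that they are a common multiple of a coordinate frame, so $g$ is conformally flat.
Wherever the Weyl tensor is nonzero, as in the Schwarzschild space-time, such a crystal violates the convergence condition and has arbitrarily close conjugate points, however it moves and however it is oriented.

\section{Conclusions}\label{Sec:Concl}

The Raychaudhuri equation in a medium has an observer-independent curvature term, but in a biaxial medium this term is very different from a space-time Ricci tensor.
Its leading singularities are quadratic in first derivatives of the medium, and no admissible normalization of the Hamiltonian removes them.
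They are accompanied by conjugate points, which do not depend on any normalization.
The local convergence condition, which can always be arranged for Lorentzian cones, is consequently a rigid requirement.
It leaves only the light cones of coordinate transforms of homogeneous media and of the family (\ref{Eq:Family}).

These results concern the ray geometry of lossless, nondispersive media.
At finite wavelength the two polarizations couple near an optic axis, and Eq.~(\ref{Eq:ConjDist}) describes the wave field only outside the coupling region.
We have not treated dispersion, absorption, or the transition between biaxial and uniaxial regions.
We have also not asked whether a Penrose theorem holds for the fast sheet of a twist-free medium, which would require an analysis of rays lying exactly on an optic axis.

\appendix
\section{Solution of the shear and twist conditions}

\subsection{Reduction to four blocks}

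We shall rescale the frame vectors so that
\begin{equation}
 Q=\sum_\mu q_\mu p_\mu^2,\qquad V_\sigma=\sum_\mu\sigma_\mu v_\mu e_\mu,\qquad \nu_\sigma=\sum_\mu\sigma_\mu N_\mu\vartheta^\mu ,
\end{equation}
with constants $v_\mu\in\{0,1\}$.
There is no summation convention in this Appendix.
Let $[e_\mu,e_\nu]=\sum_\rho c^\rho_{\mu\nu}e_\rho$.
At a given event, the vanishing of all shears and twists is a homogeneous linear system for the numbers $c^\rho_{\mu\nu}$, $e_\lambda(q_\mu)$, and $e_\lambda(N_\mu)$.

The substitution $e_\mu\to\sigma_\mu e_\mu$ permutes the equations.
It multiplies $e_\lambda(\cdot)$ by $\sigma_\lambda$ and $c^\rho_{\mu\nu}$ by $\sigma_\mu\sigma_\nu\sigma_\rho$, which is again one of the $\sigma_\lambda$.
The four $\sigma_\lambda$ are distinct characters of the sign group, so the system splits into four independent blocks.
Within each block it is enough to impose the equations for $\sigma=(1,1,1,1)$.

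Fix $\lambda$, let $(i,j,k)$ run cyclically over the other three indices, and write a prime for $e_\lambda$.
The unknowns of block $\lambda$ are $q_\mu'$, $N_\mu'$, $h_i=c^i_{\lambda i}$, and $c_k=c^k_{ij}$.
Keeping only these,
\begin{gather}
 \ed\nu=\sum_i(N_i'-h_iN_i)\,\vartheta^\lambda\wedge\vartheta^i-\sum_kc_kN_k\,\vartheta^i\wedge\vartheta^j,\\
 \tfrac12\Lie_VQ=v_\lambda\Big(\tfrac12\sum_\mu q_\mu'p_\mu^2+\sum_iq_ih_ip_i^2\Big)-q_\lambda p_\lambda\sum_iv_ih_ip_i+\sum_kv_k(q_ic_j-q_jc_i)p_ip_j . \label{Eq:LieQ}
\end{gather}
The twist conditions are
\begin{gather}
 N_j(N_i'-h_iN_i)-N_i(N_j'-h_jN_j)=N_\lambda N_kc_k, \label{Eq:T1}\\
 \sum_kc_kN_k^2=0. \label{Eq:T2}
\end{gather}
The shear condition says that Eq.~(\ref{Eq:LieQ}) is a multiple of $Q$ when $\sum v_\mu p_\mu=0$.
If $v_\lambda=1$, call the multiplier $\phi_\lambda$ and put $\hat h_i=h_i-\phi_\lambda$.
Eliminating $p_\lambda$ and comparing coefficients gives
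\begin{gather}
 \tfrac12(q_i+v_i^2q_\lambda)'+(q_i+v_i^2q_\lambda)\hat h_i=0, \label{Eq:S1}\\
 v_iv_j\big[q_\lambda'+q_\lambda(\hat h_i+\hat h_j)\big]+v_k(q_ic_j-q_jc_i)=0. \label{Eq:S2}
\end{gather}
Equation~(\ref{Eq:T1}) is unchanged if $\hat h$ replaces $h$.

We shall finish each case with a standard step (see, e.g., Refs.~\cite{Hwang,Krynski}).
Suppose that a frame satisfies
\begin{equation}\label{Eq:Conf}
 [e_\lambda,e_\mu]=\phi(e_\lambda)e_\mu-\phi(e_\mu)e_\lambda
\end{equation}
for a 1-form $\phi$.
Then $\ed\vartheta^\mu=-\phi\wedge\vartheta^\mu$, so $\ed\phi\wedge\vartheta^\mu=0$ for all $\mu$, and $\phi=\ed\psi$ locally.
The forms $e^\psi\vartheta^\mu$ are closed, so the frame is a common multiple of a coordinate frame.

\subsection{The case $\beta_1\beta_2\beta_3\neq0$}

Replace $e_0$ by $-n_0e_0$ and $e_i$ by $n_ie_i$.
Then $v_\mu=1$, $N_\mu=\sinh\beta_\mu$, and $q_\mu=\coth\beta_\mu$.
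Since $\sum\coth\beta_\mu>0$, we may rescale $Q$ so that $\sum q_\mu=1$.
In block $\lambda$ define
\begin{equation}
 a_i=q_\lambda+q_i,\qquad b_i=q_j+q_k=1-a_i,\qquad x_i=a_i' ,
\end{equation}
so that $q_\lambda'=\frac12\sum x_i$.
The $a_i$ and $b_i$ are nonzero, because no two of the $\beta_\mu$ sum to zero.
The addition formula and $\sum\beta_\mu=0$ give
\begin{equation}
 \frac{a_k}{b_k}=-\frac{N_iN_j}{N_\lambda N_k}.
\end{equation}
In particular $N_k^2a_k/b_k$ does not depend on $k$.

Equation~(\ref{Eq:S1}) gives $\hat h_i=-x_i/2a_i$.
Hence $N_i'/N_i-\hat h_i=-x_i/2b_i$, up to a term independent of $i$, and Eq.~(\ref{Eq:T1}) becomes
\begin{equation}
 c_k=\frac{a_k}{2b_k}\left(\frac{x_i}{b_i}-\frac{x_j}{b_j}\right).
\end{equation}
Substituting in Eq.~(\ref{Eq:S2}),
\begin{equation}
 x_i+x_j+x_k-q_\lambda\left(\frac{x_i}{a_i}+\frac{x_j}{a_j}\right)
 +\frac{q_ia_j}{b_j}\left(\frac{x_k}{b_k}-\frac{x_i}{b_i}\right)
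 +\frac{q_ja_i}{b_i}\left(\frac{x_k}{b_k}-\frac{x_j}{b_j}\right)=0 .
\end{equation}
Multiply by $b_ib_jb_k$, use $b_ib_j-a_ia_j=q_k-q_\lambda$, and put $z_i=q_ix_i/a_i$. The result is
\begin{equation}
 (q_ib_i+q_jb_j)\,x_k=(q_\lambda-q_k)\,b_k\,(z_i+z_j).
\end{equation}
With $Z=z_i+z_j+z_k$, multiplication by $q_k$ turns this into
\begin{equation}\label{Eq:zk}
 2T\,z_k=(q_\lambda-q_k)\,q_kb_k\,Z,\qquad
 T=q_\lambda(q_iq_j+q_jq_k+q_kq_i)+q_iq_jq_k .
\end{equation}
Here $T=q_0q_1q_2q_3\sum_\mu q_\mu^{-1}$, which is nonzero by Eq.~(\ref{Eq:Signs}).
Since $\sum_k(q_\lambda-q_k)q_kb_k=2T-b_ib_jb_k$, summing Eq.~(\ref{Eq:zk}) over $k$ gives $b_ib_jb_kZ=0$.
So $Z=0$, and then all $z_k$, $x_k$, $\hat h_k$, and $c_k$ vanish.

This holds in all four blocks.
The $q_\mu$ are therefore constant, and the frame satisfies Eq.~(\ref{Eq:Conf}).
The $\beta_\mu$ are also constant: if $\coth\beta_\mu=m\,q_\mu$ with $m>0$, then $\sinh\sum\beta_\mu=0$ reads $m+m^3T=0$, which fixes $m$.
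Thus the cone is homogeneous in suitable coordinates.
Conversely, a homogeneous cone has neither shear nor twist.

We have also shown that, for any solution, the continuous function $\cD^2$ is locally constant wherever it is nonzero.
As $M$ is connected, $\cD$ vanishes either nowhere or everywhere.
Only the second possibility remains.

\subsection{The case $\beta_1\beta_2\beta_3\equiv0$}

Locally we may label the axes so that $\beta_3\equiv0$.
Let $A,B,C$ denote $0,1,2$ in any order.
Rescale $e_0,e_1,e_2$ as before and leave $e_3$ and $Q$ unchanged. Then
\begin{equation}
 v=(1,1,1,0),\qquad q_A=\coth\beta_A,\qquad q_3=1,\qquad N_A=\sinh\beta_A,\qquad N_3=0,
\end{equation}
and $\beta_0+\beta_1+\beta_2=0$ gives
\begin{equation}\label{Eq:Ident}
 q_A+q_B=-\frac{N_C}{N_AN_B}>0,\qquad \cosh\beta_C=\frac{N_C^2-N_A^2-N_B^2}{2N_AN_B}.
\end{equation}

\emph{Blocks $\lambda\ne3$.}
Order the remaining indices as $(i,j,3)$.
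The two equations (\ref{Eq:T1}) whose left sides involve the index 3 give $c_i=c_j=0$, and the corresponding equations (\ref{Eq:S2}) then give $c_3=0$.
Equation~(\ref{Eq:S1}) gives
\begin{equation}\label{Eq:hhat}
 \hat h_3=0,\qquad \hat h_i=-\tfrac12[\ln(q_\lambda+q_i)]',\qquad \hat h_j=-\tfrac12[\ln(q_\lambda+q_j)]' .
\end{equation}
The last of Eqs.~(\ref{Eq:S2}) says that $q_\lambda^2/[(q_\lambda+q_i)(q_\lambda+q_j)]=\cosh^2\beta_\lambda$ has zero derivative, that is, $\beta_\lambda'=0$.
The last of Eqs.~(\ref{Eq:T1}) holds identically, because $N_i^2(q_\lambda+q_i)=N_j^2(q_\lambda+q_j)$.
Equation~(\ref{Eq:T2}) holds because all $c_k$ vanish.

\emph{Block $\lambda=3$.}
Now $v_\lambda=0$, and Eq.~(\ref{Eq:LieQ}) must be a multiple of $Q$ on $p_0+p_1+p_2=0$.
It has no $p_3^2$ term, so it must vanish there.
The terms linear in $p_3$ show that the three $h_i$ have a common value $\phi_3$.
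The remaining terms, evaluated at $p_i=-p_j$ and $p_k=0$, show that $c_i=\rho\,q_i$ for some $\rho$.
Equation~(\ref{Eq:T2}) becomes $\rho\sum_A\sinh2\beta_A=0$, and superadditivity gives $\rho=0$.
Equation~(\ref{Eq:T1}) then says that the ratios $N_A/N_B$ are constant along $e_3$.
By Eq.~(\ref{Eq:Ident}), so are the $\beta_A$.

\emph{Integration.}
The full system is thus equivalent to the following conditions: all $c_k$ vanish, $e_A(\beta_A)=e_3(\beta_A)=0$, Eq.~(\ref{Eq:hhat}) holds, and the $h_i$ of block 3 are equal.
Define
\begin{equation}
 \Omega_B=(q_A+q_C)^{-1/2}=|N_AN_C/N_B|^{1/2}.
\end{equation}
Since $e_A(N_A)=0$, Eq.~(\ref{Eq:Ident}) turns Eq.~(\ref{Eq:hhat}) into $\hat h_B=-e_A(\ln\Omega_B)$ in block $A$.
The conditions on the commutators therefore say precisely that the frame $(\Omega_0e_0,\Omega_1e_1,\Omega_2e_2,e_3)$ satisfies Eq.~(\ref{Eq:Conf}), with $\phi=\sum\phi_\lambda\vartheta^\lambda$.
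Equivalently, it is a common multiple of a coordinate frame $(\partial_t,\partial_x,\partial_y,\partial_z)$.

The remaining conditions say that the $\beta_A$ are independent of $z$ and that
\begin{equation}
 \partial_x\beta_1=0,\qquad \partial_y\beta_2=0,\qquad \partial_t(\beta_1+\beta_2)=0 .
\end{equation}
Then $\partial_x\partial_y(\beta_1+\beta_2)=0$, so $\beta_1+\beta_2=f_2(y)-f_1(x)$.
The function $f_2-\beta_1=f_1+\beta_2$ depends on neither $x$ nor $y$, and we call it $f_0(t)$.
The general solution is
\begin{equation}\label{Eq:betas}
 \beta_1=f_2(y)-f_0(t),\qquad \beta_2=f_0(t)-f_1(x).
\end{equation}
Undoing the rescaling, the frame components that enter Eq.~(\ref{Eq:P}) satisfy
\begin{equation}\label{Eq:pfinal}
 p_0^2:p_1^2:p_2^2:p_3^2=|N_0|\,p_t^2:N_1p_x^2:N_2p_y^2:|N_0|N_1N_2\,p_z^2 .
\end{equation}
Every step was an equivalence, so each such cone is free of shear and twist.

Finally, a diagonal medium at rest with $\varepsilon_i=m_iY_i$ and $\mu_i=m_i/Y_i$ has the Fresnel polynomial (\ref{Eq:P}) with $\alpha_i=0$, $d_i=|\ln(Y_j/Y_k)|$, and $p_1^2/p_0^2=p_x^2/(m_2m_3p_t^2)$, and cyclically.
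The choice
\begin{equation}
 (Y_1,Y_2,Y_3)=(e^{f_2},e^{f_1},e^{f_0}),\qquad (m_1,m_2,m_3)=(1/N_2,\ 1/N_1,\ |N_0|)
\end{equation}
reproduces Eqs.~(\ref{Eq:betas}) and (\ref{Eq:pfinal}), and it is the medium (\ref{Eq:Family}).

If one of the $f_A$ is nonconstant, no change of coordinates makes this cone homogeneous.
Indeed, the directions of the four ray axes fix the rescaled $e_0,e_1,e_2$ up to order, signs, and a common factor.
The optic axes then fix the ratios of the $|N_A|$, and hence the $\beta_A$, which would have to be constant.

\end{document}
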